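\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ud}{\,\mathrm d}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{que}[equation]{Question}

\title[Endpoint estimates for curved commutators]{The sharp endpoint estimate for commutators along monomial curves in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the behaviour near $L^1$ of the commutators of the Hilbert transform along the parabola, and along every monomial curve in the plane. The commutator of order $m\ge1$ is of weak type $L(\log L)^m\log\log L$ if and only if its symbol belongs to the anisotropic $\BMO$ space of the curve. This Orlicz class is optimal, already for the symbol $\log|x_1|$. In particular, P\'erez's $L(\log L)^m$ inequality fails along curves.

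The upper bound holds for singular Radon transforms along curved hypersurfaces in every dimension. We also find the exact growth of the weak type $(p,p)$ norms as $p\to1$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
This article concerns the iterated commutators
\[
\ad_b^mH_\gamma=[b,[b,\dots[b,H_\gamma]\dots]],\qquad
H_\gamma f(x)=p.v.\int_\R f(x-\gamma(t))\frac{\ud t}{t},
\]
where $m\ge1$, the symbol $b\in L^{2m}_{\rm loc}$ is complex valued, and $\gamma$ is a monomial curve in the plane. After reflections and a change of parameter, such a curve has the form
\[
\gamma(t)=\begin{cases}(t,t^a),&t\ge0,\\ (\varepsilon_1|t|,\varepsilon_2|t|^a),&t<0,\end{cases}
\]
with $a>1$ and signs $(\varepsilon_1,\varepsilon_2)\ne(1,1)$. The model case is the parabola. Put
\[
\Phi_m(t)=t\,\log^m(e+t)\,\log\log(e^e+t),
\]
and let $\mathcal N_m(b)$ be the infimum of the numbers $A>0$ for which
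\begin{equation}\label{eq:weak}
|\{|(\ad_b^mH_\gamma)f|>\lambda\}|\le\int_{\R^2}\Phi_m\Big(\frac{A|f|}{\lambda}\Big),\qquad f\in L^\infty_c,\quad\lambda>0 .
\end{equation}

\begin{thm}\label{thm:main}
For every $m\ge1$ we have $\mathcal N_m(b)\sim\|b\|_{\BMO^\gamma(\R^2)}^m$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $m\ge1$ and $b(x)=\log|x_1|\in\BMO^\gamma(\R^2)$. There are $c,\lambda_0>0$ such that for every $\lambda\ge\lambda_0$ some bounded set $E$ of positive measure satisfies
\[
|\{|(\ad_b^mH_\gamma)(\lambda1_E)|>1\}|\ge c\,\Phi_m(\lambda)|E| .
\]
\end{thm}

Thus $\Phi_m$ cannot be replaced in \eqref{eq:weak} by any $\Psi$ with $\Psi(0)=0$ and $\liminf_{t\to\infty}\Psi(t)/\Phi_m(t)=0$.

\begin{cor}\label{cor:p}
As $p\to1^+$,
\[
\sup_{\|b\|_{\BMO^\gamma}\le1}\|\ad_b^mH_\gamma\|_{L^p\to L^{p,\infty}}\sim\frac1{(p-1)^m}\log\frac1{p-1}.
\]
\end{cor}

\subsection{Notation}
The upper bound is proved in $\R^n$, $n\ge2$, so we set up the notation there.
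\begin{itemize}
\item Fix $1=\beta_1\le\dots\le\beta_n$ and let $\delta_rx=(r^{\beta_1}x_1,\dots,r^{\beta_n}x_n)$. A \emph{cube} is a translate of some $\delta_r[0,1)^n$. We write $b_Q=\fint_Qb$ and $\|b\|_{\BMO^\beta}=\sup_Q\fint_Q|b-b_Q|$, the supremum being over cubes. For the curve $\gamma$ we take $\beta=(1,a)$ and write $\BMO^\gamma$. Balls are Euclidean.
\item For $j\in\mathbb Z$ and an integer $\nu\ge0$, the grid $\D_{j,\nu}$ consists of the products of dyadic intervals of lengths $2^{\lfloor\beta_lj\rfloor-\nu}$, $l=1,\dots,n$. Put $\D_j=\D_{j,0}$ and $\D=\bigcup_j\D_j$. The family $\D$ is nested, and its members are comparable to cubes. A star, as in $R^*$, denotes a concentric enlargement by a fixed large factor.
\item If $K$ is a measure or an integrable function, $K_i$ is its push-forward under $\delta_{2^i}$. We use the same symbol for convolution with $K_i$.
\item For an operator $U$ let $\ad_b^0U=U$ and $\ad_b^{l+1}U=[b,\ad_b^lU]$. For any constant $c$,
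\begin{align}
\ad_b^mU&=\sum_{r=0}^m\binom mr(b-c)^r\,U\,(c-b)^{m-r},\label{eq:bin1}\\
(b-c)^rU&=\sum_{l=0}^r\binom rl(\ad_b^lU)(b-c)^{r-l}.\label{eq:bin2}
\end{align}
For unbounded $b$ and $L^2$-bounded $U$, formula \eqref{eq:bin1} defines the commutator on $L^\infty_c$.
\item Implicit constants may depend on $m,n,\beta$ and on the curve or measure under consideration.
\end{itemize}

\subsection{Main results in detail}
Coifman, Rochberg and Weiss \cite{CRW} proved that commutators of singular integrals with $\BMO$ functions are bounded on $L^p$ for $1<p<\infty$. At $p=1$, P\'erez \cite{Per} showed that the correct statement for Calder\'on--Zygmund operators is a weak type $L(\log L)^m$ inequality. Accomazzo \cite{Acc} characterized $\BMO$ by such an inequality for first order commutators of homogeneous singular integrals.

Along monomial curves the range $1<p<\infty$ is understood. Bongers, Guo, Li and Wick \cite{BGLW} proved the upper bound from the sparse domination of Cladek and Ou \cite{CO}. The lower bound is due to Oikari \cite{Oik22,Oik23} and Li, Martikainen and Oikari \cite{LMO} in the plane, and to Li and Zeng \cite{LZ} in higher dimensions. The sparse forms involve $L^r$ averages with $r>1$, and we know of no earlier endpoint estimate for these commutators.

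For the operator itself, Christ and Stein \cite{CS} obtained a weak type $L\log L$ bound. Seeger, Tao and Wright \cite{STW} improved it to $L\log\log L$ for plane curves and hypersurfaces. It was shown recently in \cite{Par} that weak type $(1,1)$ fails along the parabola. The arguments of Sections \ref{s:suff} and \ref{s:sharp} also run for $m=0$, a case for which we claim no novelty.

Let $\mu$ be a compactly supported complex measure on $\R^n$ such that
\begin{equation}\label{eq:mu}
\begin{gathered}
\widehat\mu(0)=0,\qquad|\widehat\mu(\xi)|\lesssim|\xi|^{-(n-1)/2},\\
\spt\mu\text{ is covered by }O(r^{1-n})\text{ balls of radius }r,\quad 0<r\le1.
\end{gathered}
\end{equation}
Put $T=\sum_{i\in\mathbb Z}\mu_i$ and $T_{\le j}=\sum_{i\le j}\mu_i$. Every smooth, compactly supported density of mean zero on a hypersurface with non-vanishing Gaussian curvature satisfies \eqref{eq:mu}. We obtain $T=H_\gamma$ from
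\[
\int g\ud\mu=\int g(\gamma(t))\psi(t)\frac{\ud t}t,
\]
where $\psi\in C_c^\infty(\R\setminus\{0\})$ is even and $\sum_i\psi(2^{-i}t)=1$ for $t\neq0$.

\begin{thm}\label{thm:upper}
Assume \eqref{eq:mu} and $\|b\|_{\BMO^\beta}\le1$. Then
\[
|\{|(\ad_b^mT)f|>1\}|\lesssim\int_{\R^n}\Phi_m(|f|),\qquad f\in L^\infty_c .
\]
\end{thm}

The scheme of the proof comes from \cite{STW}, which builds on a stopping time of Christ \cite{Chr}. Scales below a critical one go into an exceptional set, scales well above it are estimated in $L^2$, and a doubly logarithmic number of scales is left for $L^1$. For a commutator, the symbol has to be carried through the orthogonality between scales, and the pieces of $f$ of different heights have to be summed without loss. We use a single stopping time for $\Phi_m(|f|)$. We then sort points by a quantity $\Lambda$ that records the height of $f$, the size of the stopping rectangle and the oscillation of $b$ together. The estimates of \cite{STW} are not assumed.

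\begin{thm}\label{thm:nec}
If \eqref{eq:weak} holds with $A=1$, then $\|b\|_{\BMO^\gamma}\lesssim1$.
\end{thm}

Here we join two cubes by chains of two arcs of $\gamma$. Covering a cube by families of arcs is the geometric idea of \cite{Oik22,Oik23,LMO}, and we use it in the additive form of \cite{LZ}. Since a weak type bound controls no integrals, we run the chain on sets of large measure.

Theorem \ref{thm:main} follows from Theorems \ref{thm:upper} and \ref{thm:nec} by homogeneity, because $C\Phi_m(t)\le\Phi_m(Ct)$ for $C\ge1$.

\subsection{Further questions}
Curves in $\R^n$, $n\ge3$, do not have the Fourier decay in \eqref{eq:mu}, and we do not treat them.

\begin{que}
Does Theorem \ref{thm:main} hold for monomial curves in $\R^n$, $n\ge3$?
\end{que}

\begin{que}
Which symbols $b$ satisfy P\'erez's inequality along the parabola?
\end{que}

\section{Sufficiency}\label{s:suff}

We may assume that $b$ is bounded, provided $\|b\|_\infty$ does not enter the estimates. Indeed, the truncations $b\min(1,N/|b|)$ have $\BMO^\beta$ norm at most $2$. By \eqref{eq:bin1}, the corresponding commutators applied to $f\in L_c^\infty$ converge locally in measure, so Fatou's lemma applies.

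The John--Nirenberg inequality (see \cite{CW}) gives $c>0$ such that, for $R\in\D_i$,
\begin{equation}\label{eq:JN}
\int_{R^*}e^{c|b-b_R|}\lesssim|R|,\qquad
|b_Q-b_R|\lesssim1+s\quad\text{if }Q\in\D_{i-s}\text{ meets }R^*,\ s\ge0 .
\end{equation}
Consequently, for $1\le p<\infty$,
\begin{equation}\label{eq:JN2}
\fint_S|b-b_R|^p\lesssim_p(1+\nu)^p,\qquad S\in\D_{i,\nu},\quad S\subset R .
\end{equation}

\subsection{Estimates in $L^2$}
Fix $\phi\in C_c^\infty(B(0,1))$ with $\widehat\phi(\xi)=1+O(|\xi|^n)$ and let $\phi^\nu=2^{\nu n}\phi(2^\nu\cdot)$. Define $A^0=\mu*\phi^0$, $B^0=\phi^0$ and
\[
A^\nu=\mu*(\phi^\nu-\phi^{\nu-1}),\qquad B^\nu=\phi^\nu+\phi^{\nu-1},\qquad\nu\ge1 .
\]
For every integer $V\ge0$ we then have, as operators on $L^2$,
\begin{equation}\label{eq:freq}
\mu=\mu*\phi^V*\phi^V+\sum_{\nu>V}A^\nu*B^\nu .
\end{equation}
The next lemma combines the frequency decomposition of \cite{DR} with the conjugation argument of \cite{CRW}.

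\begin{lem}\label{lem:L2}
For $0\le l\le m$, the operators $\ad_b^lT$ and $T_{\le j}$ are bounded on $L^2$, uniformly in $b$ and $j$. Moreover,
\begin{equation}\label{eq:vec}
\Big\|\sum_i(\ad_b^lA_i^\nu)g_i\Big\|_2\lesssim(1+\nu)^l2^{-\nu(n-1)/2}\Big(\sum_i\|g_i\|_2^2\Big)^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $K$ be $A^\nu$ or $A^\nu*B^\nu$. It is supported in a fixed ball and $\|K\|_{C^1}\lesssim2^{\nu(n+1)}$. By \eqref{eq:mu},
\[
|\widehat K(\xi)|\lesssim2^{-\nu(n-1)/2}\min(2^{-\nu}|\xi|,2^\nu|\xi|^{-1})^{1/2}.
\]
Consider a finite sum $U=\sum_i\epsilon_iK_i$ with $|\epsilon_i|\le1$. Since $|\delta_2\xi|\ge2|\xi|$, Plancherel's theorem gives $\|U\|_{2\to2}\lesssim2^{-\nu(n-1)/2}$.

Also, $U$ is a Calder\'on--Zygmund operator for the dilations $\delta_r$, with constants $O(2^{\nu(n+1)})$. Such an operator is bounded on $L^2(w)$ for every $A_2$ weight $w$ relative to our cubes, with norm at most $C([w]_{A_2})$ times those constants; see \cite{AV}.

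Let $|z|=c'/(1+\nu)$ with $c'$ small. By John--Nirenberg, $w=e^{2(1+\nu)\operatorname{Re}(zb)}$ satisfies $[w]_{A_2}\lesssim1$. Interpolation with change of measure \cite{SW} between $L^2$ and $L^2(w)$, with parameter $1/(1+\nu)$, yields
\[
\|e^{zb}Ue^{-zb}\|_{2\to2}\lesssim2^{-\nu(n-1)/2}.
\]
Cauchy's formula for the $l$th derivative at $z=0$ gives
\[
\|\ad_b^lU\|_{2\to2}\lesssim(1+\nu)^l2^{-\nu(n-1)/2}.
\]
For $K=A^\nu*B^\nu$ we sum over $\nu$ and get the first assertion. For $K=A^\nu$ we pass to adjoints and average over signs $\epsilon_i=\pm1$. This gives the square function estimate dual to \eqref{eq:vec}.
\end{proof}

\subsection{The stopping time}
Fix $f\in L_c^\infty$ and put $F=\Phi_m(|f|)\ge|f|$. For $S\in\D_{j,\nu}$ let
\[
\kappa_j(S)=2^{-\nu}|Q|,\qquad\text{where }S\subset Q\in\D_j .
\]
We define disjoint sets $E_j$ by descending induction on $j$. Given the sets $E_i$ with $i>j$, let $F_j$ be $F$ restricted to the complement of their union. Call $S\in\bigcup_\nu\D_{j,\nu}$ \emph{heavy} if $\int_SF_j>\kappa_j(S)$. Let $\mathcal S_j$ be the family of maximal heavy rectangles, which are disjoint, and put
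\[
E_j=\bigcup_{S\in\mathcal S_j}S\setminus\bigcup_{i>j}E_i .
\]
We have $\int_SF\le\|F\|_1^{1-1/n}(\|F\|_\infty|S|)^{1/n}$ and $|S|=2^{-\nu n}|Q|$. Hence nothing is heavy for large $j$, and the induction can start. Each $\mathcal S_j$ is finite, because $F\in L^\infty_c$. By construction,
\begin{align}
\kappa_j(S)&<\int_{S\cap E_j}F,&&S\in\mathcal S_j,\label{eq:heavy}\\
\int_SF_j&\le\kappa_{j+1}(S),&&S\in\D_{j+1,\nu}.\label{eq:light}
\end{align}
For the second inequality, note that $F_j$ vanishes on $S$ if $S$ was heavy at step $j+1$.

For $Q\in\D_j$ put $E_Q=E_j\cap Q$ and $\sigma_Q=\int_{E_Q}F$. If $y\in E_Q$ lies in $S\in\mathcal S_j\cap\D_{j,\nu}$, define
\[
\Lambda(y)=\log(e+|f(y)|)+\nu+|b(y)-b_Q|\ge1 .
\]
Finally, let $\Sigma_j=\{0\}\cup\bigcup_{i\le j}\spt\mu_i$ and
\[
\Omega=\bigcup_j\bigcup_{S\in\mathcal S_j}(S+\Sigma_j).
\]

\begin{lem}\label{lem:stop}
The following hold.
\begin{enumerate}[$(i)$]
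\item $|\Omega|\lesssim\|F\|_1$, and $F\le1$ almost everywhere outside $\bigcup_jE_j$.
\item $\sum_Q\sigma_Q\le\|F\|_1$, and $\sum_{Q\subset R}\sigma_Q\lesssim|R|$ for $R\in\D$.
\item If $s\ge1$ and $S\in\D_{j+s,\nu}$, then $\fint_SF_j\lesssim\max(1,2^{\nu-s})^{n-1}$.
\item $\int_{E_Q}|f|\Lambda^m\log(e+\Lambda)\lesssim\sigma_Q$, and $|Q|\le2^{\Lambda(y)}\sigma_Q$ for $y\in E_Q$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ For $i\le0$, the map $\delta_{2^i}$ contracts distances by a factor of at least $2^{-i}$. So $\spt\mu_i$ is covered by $O((2^i/r)^{n-1})$ balls of radius $r$ when $r\le2^i$. The remaining supports lie in $B(0,Cr)$. Therefore $\Sigma_0$ is covered by $O(r^{1-n})$ balls of radius $r$.

Taking $r=2^{-\nu}$ and rescaling gives $|S+\Sigma_j|\lesssim\kappa_j(S)$ for $S\in\D_{j,\nu}$. Summing \eqref{eq:heavy} bounds $|\Omega|$. The second claim follows from \eqref{eq:light} with $\nu=0$ and Lebesgue's differentiation theorem.

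$(ii)$ The sets $E_Q$ are disjoint. If $R\in\D_i$ has parent $\widehat R\in\D_{i+1}$, then \eqref{eq:light} gives $\sum_{Q\subset R}\sigma_Q\le\int_{\widehat R}F_i\le|\widehat R|$.

$(iii)$ Let $d_l=\lfloor\beta_l(j+s)\rfloor-\lfloor\beta_l(j+1)\rfloor\ge s-1$, and choose $l_0$ with $d_{l_0}=d:=\max_ld_l$. Measured in units of the sides of $\D_{j+1}$, the sides of $S$ are $2^{d_l-\nu}$.

If $\nu\ge d$, then $S$ lies in a member of $\D_{j+1,\nu-d}$, and \eqref{eq:light} gives
\[
\fint_SF_j\le\prod_{l\ne l_0}2^{\nu-d_l}.
\]
If $\nu<d$, then $S$ is covered by members of $\D_{j+1}$ of total measure $|S|\prod_{l\ne l_0}\max(1,2^{\nu-d_l})$. On each of them $F_j$ has average at most $1$. Both cases give the claim.

$(iv)$ The second claim is immediate from \eqref{eq:heavy}. For the first, fix $S\in\mathcal S_j\cap\D_{j,\nu}$ inside $Q$ and a large constant $M$. Put $\Lambda_0=\nu+|b-b_Q|$.

Where $\Lambda_0\le M\log(e+|f|)$, the integrand is $O(F)$. Elsewhere $|f|\le e^{\Lambda_0/M}$ and $\Lambda\le2\Lambda_0$, so the integrand is $O(e^{2\Lambda_0/M})$. For large $M$, H\"older's inequality and \eqref{eq:JN} give
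\[
\int_Se^{2\Lambda_0/M}\le e^{2\nu/M}|S|^{3/4}\Big(\int_Qe^{8|b-b_Q|/M}\Big)^{1/4}
\lesssim e^{2\nu/M}2^{-3\nu/2}|Q|\le\kappa_j(S).
\]
Now use \eqref{eq:heavy} and sum over $S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}
Call a function \emph{admissible} if it is a sum $g_0+g_1+g_2$, where $g_0$ vanishes outside $\Omega$ and
\[
\|g_1\|_1+\|g_2\|_2^2\lesssim\|F\|_1 .
\]
By Lemma \ref{lem:stop}$(i)$ and Chebyshev's inequality, an admissible $g$ satisfies $|\{|g|>1\}|\lesssim\|F\|_1$.

The part of $f$ outside $\bigcup_jE_j$ is bounded by $1$. Its image under $\ad_b^mT$ is therefore admissible, by Lemma \ref{lem:L2}. By continuity on $L^2$, it is enough to treat $\sum_Qf1_{E_Q}$ over a finite set of $Q$, with bounds independent of that set.

We apply \eqref{eq:bin1} with $c=b_Q$ to each summand. It remains to show, for fixed $0\le r\le m$, that
\[
\sum_Q(b-b_Q)^r\,Tu_Q,\qquad u_Q=(b_Q-b)^{m-r}f1_{E_Q},
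\]
is admissible. For $u$ supported in $Q$ write $\bar u=1_Q\fint_Qu$. For $k\ge0$ put
\[
u_{Q,k}=u_Q1_{\{2^k\le\Lambda<2^{k+1}\}},\qquad h_{Q,k}=u_{Q,k}-\bar u_{Q,k}.
\]
Only finitely many of these are non-zero. Since $|u_Q|\le|f|\Lambda^{m-r}$, Lemma \ref{lem:stop} gives, for $Q\in\D_j$,
\begin{gather}
\sum_k(k+1)2^{kr}\|u_{Q,k}\|_1\lesssim\sigma_Q\lesssim|Q|,\label{eq:budget}\\
|h_{Q,k}|\lesssim\big(1+2^{km}\min(F_j,e^{2^{k+1}})\big)1_Q .\label{eq:height}
\end{gather}
We decompose
\begin{equation}\label{eq:dec}
Tu_Q=T_{\le j}u_Q-T_{\le j}\bar u_Q+T\bar u_Q+\sum_k\sum_{s\ge1}\mu_{j+s}h_{Q,k}.
\end{equation}
Let $\eta=1/(n+2)$ and $s_k=C_0(k+1)$, where $C_0$ is fixed in Step 4.

\smallskip
\emph{Step 1: the first three terms.}
The first term of \eqref{eq:dec} vanishes outside $\Omega$. The second is supported in $Q^*$. By Cauchy--Schwarz, \eqref{eq:JN} and Lemma \ref{lem:L2},
\[
\|(b-b_Q)^rT_{\le j}\bar u_Q\|_1\lesssim|Q|^{1/2}\|\bar u_Q\|_2\lesssim\sigma_Q,
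\]
and these bounds sum to $O(\|F\|_1)$.

For the third term, \eqref{eq:bin2} and Lemma \ref{lem:L2} give
\[
\Big\|\sum_Q(b-b_Q)^rT\bar u_Q\Big\|_2\lesssim\Big\|\sum_Q\frac{\sigma_Q}{|Q|}(1+|b-b_Q|)^m1_Q\Big\|_2 .
\]
Pair the function on the right with $g\ge0$, $\|g\|_2=1$. By H\"older's inequality and \eqref{eq:JN}, the result is at most a constant times
\[
\sum_Q\sigma_Q\Big(\fint_Qg^{3/2}\Big)^{2/3}
\le\|F\|_1^{1/2}\Big(\sum_Q\sigma_Q\Big(\fint_Qg^{3/2}\Big)^{4/3}\Big)^{1/2}\lesssim\|F\|_1^{1/2}.
\]
The last step is the dyadic Carleson embedding theorem on $L^{4/3}$, which applies by Lemma \ref{lem:stop}$(ii)$.

\smallskip
\emph{Step 2: the scales $s\le s_k$.}
Suppose that $h_{Q,k}\ne0$, and let $Q\subset R\in\D_{j+s}$. The function $v=|\mu_{j+s}h_{Q,k}|$ is supported in $R^*$, and $\|v\|_1\lesssim\|u_{Q,k}\|_1$. Since $s\lesssim2^k$, estimates \eqref{eq:JN}, \eqref{eq:height} and Lemma \ref{lem:stop}$(iv)$ give
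\[
|b_Q-b_R|\le C2^k,\qquad\|v\|_\infty\le e^{C2^k},\qquad|R|\le e^{C2^k}\sigma_Q .
\]
For large $M$, \eqref{eq:JN} shows that the integral of $|b-b_Q|^r$ over $R^*\cap\{|b-b_Q|>M2^k\}$ is $O(e^{-cM2^k/4}|R|)$. Fixing $M$ large enough, we obtain
\[
\int|b-b_Q|^rv\lesssim2^{kr}\|u_{Q,k}\|_1+e^{-2^k}\sigma_Q .
\]
There are $O(k+1)$ values of $s$. By \eqref{eq:budget}, the sum over $s$ and $k$ is $O(\sigma_Q)$. The total contribution to the $L^1$ norm is thus $O(\|F\|_1)$.

\smallskip
\emph{Step 3: the scales $s>s_k$, low frequencies.}
Split $\mu_{j+s}$ by \eqref{eq:freq} with $V=\lfloor\eta s\rfloor$. The kernel $K=\mu*\phi^V*\phi^V$ is supported in a fixed ball, and $\|\nabla K\|_\infty\lesssim2^{(n+1)\eta s}$. The set $\delta_{2^{-j-s}}Q$ has diameter $O(2^{-s})$, and $h_{Q,k}$ has mean zero. With $R$ as in Step 2, it follows that
\[
|K_{j+s}h_{Q,k}|\lesssim2^{-\eta s}\|u_{Q,k}\|_1\frac{1_{R^*}}{|R|}.
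\]
By \eqref{eq:JN},
\[
\|(b-b_Q)^rK_{j+s}h_{Q,k}\|_1\lesssim s^m2^{-\eta s}\|u_{Q,k}\|_1 .
\]
The sum over $s$, $k$ and $Q$ is $O(\|F\|_1)$.

\smallskip
\emph{Step 4: the scales $s>s_k$, high frequencies.}
What remains is the sum over $k\ge0$, $s>s_k$ and $\nu>\eta s$ of
\[
Z_{k,s,\nu}=\sum_j\sum_{Q\in\D_j}(b-b_Q)^rA_{j+s}^\nu B_{j+s}^\nu h_{Q,k}.
\]
Apply \eqref{eq:bin2} with $U=A^\nu_{j+s}$, and then \eqref{eq:vec}. This gives
\begin{equation}\label{eq:Z}
\|Z_{k,s,\nu}\|_2^2\lesssim\nu^{2m}2^{-\nu(n-1)}\sum_j\|G_j\|_2^2,
\end{equation}
where
\[
G_j=\sum_{Q\in\D_j}(1+|b-b_Q|)^m|B_{j+s}^\nu h_{Q,k}| .
\]
Let $v_j=\sum_{Q\in\D_j}|h_{Q,k}|$, and take $S\in\D_{j+s,\nu}$ with $S\subset R\in\D_{j+s}$. On $S$ we have
\[
|B^\nu_{j+s}h_{Q,k}|\lesssim\frac1{|S|}\int_{S^*}|h_{Q,k}| .
\]
Only those $Q$ that meet $S^*$ contribute, and for them $|b_Q-b_R|\lesssim s$. Hence, by \eqref{eq:JN2},
\[
\|G_j\|_2^2\lesssim(\nu+s)^{2m}\sum_{S\in\D_{j+s,\nu}}\frac1{|S|}\Big(\int_{S^*}v_j\Big)^2
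\lesssim(\nu+s)^{2m}\,\|v_j\|_1\sup_{S\in\D_{j+s,\nu}}\fint_Sv_j .
\]
By \eqref{eq:height}, Lemma \ref{lem:stop}$(iii)$ and $\nu>\eta s$,
\[
2^{-\nu(n-1)}\fint_Sv_j\lesssim2^{km}\min\big(2^{-\eta s},2^{-\nu}e^{2^{k+1}}\big).
\]
Also $\sum_j\|v_j\|_1\lesssim\|F\|_1$ by \eqref{eq:budget}. Inserting these bounds in \eqref{eq:Z}, we find
\[
\|Z_{k,s,\nu}\|_2\lesssim(\nu+s)^{2m}2^{km/2}\min\big(2^{-\eta s},2^{-\nu}e^{2^{k+1}}\big)^{1/2}\|F\|_1^{1/2}.
\]
Use the first entry of the minimum for $\nu\le s+2^{k+2}$ and the second for larger $\nu$. Then
\[
\sum_{\nu>\eta s}\|Z_{k,s,\nu}\|_2\lesssim2^{km/2}(s+2^k)^{2m+1}2^{-\eta s/2}\|F\|_1^{1/2}.
\]
If $C_0$ is large in terms of $m$ and $n$, the sum over $s>C_0(k+1)$ and $k\ge0$ is $O(\|F\|_1^{1/2})$. All the terms are now admissible. \qed

\section{Sharpness}\label{s:sharp}

We construct a small set whose projection along the tangent to $\gamma$ at $\gamma(t)$ has density about $t$. This compensates for the factor $1/t$ in the kernel, simultaneously on $\log N$ dyadic scales. The set is given by a digit expansion, of the kind used for Besicovitch sets by Sawyer \cite{Saw} and Keich \cite{Kei}. Its multiplicity is bounded by a variant of C\'ordoba's $L^2$ argument \cite{Cor}.

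\subsection{The projections}
Let $N$ be a large integer, $\zeta=2^{-N}$ and $\theta(t)=at^{a-1}$. For $\omega\in\{0,1\}^N$ define
\[
p_\omega=\sum_{k=1}^N\frac{\omega_k2^{-k}}{\theta(k)},\qquad q_\omega=\sum_{k=1}^N\omega_k2^{-k}.
\]
Both numbers lie in $[0,1)$. Put
\[
I_\omega(t)=q_\omega-\theta(t)p_\omega+[\zeta/4,3\zeta/4],\qquad\rho_t=\sum_\omega1_{I_\omega(t)} .
\]
Then $\int\rho_t=1/2$ for every $t$.

\begin{lem}\label{lem:proj}
There is $c_0>0$, depending only on $a$, such that
\[
G=\{(t,v):1\le t\le N/2,\ \rho_t(v)\ge c_0t\}
\]
has measure $|G|\gtrsim\log N$.
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:spt}
|\spt\rho_t|\lesssim1/t,\qquad1\le t\le N/2 .
\end{equation}
Write
\[
q_\omega-\theta(t)p_\omega=\sum_k\omega_k2^{-k}\big(1-(t/k)^{a-1}\big)
\]
and let $k_0=\lceil t\rceil$. For $k>k_0$ we have $0\le1-(t/k)^{a-1}\le(a-1)(k-t)/t$. So these terms sum to $O(2^{-k_0}/t)$. Also $\zeta\lesssim2^{-k_0}/t$. There are $2^{k_0}$ choices of the first $k_0$ digits, and \eqref{eq:spt} follows.

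Next we claim that
\begin{equation}\label{eq:energy}
\int_R^{2R}\|\rho_t\|_2^2\ud t\lesssim R^2,\qquad1\le R\le N/4 .
\end{equation}
The pairs $\omega=\omega'$ contribute $R/2$. For $\omega\ne\omega'$ put $p=p_\omega-p_{\omega'}$ and $q=q_\omega-q_{\omega'}$. The intervals $I_\omega(t)$ and $I_{\omega'}(t)$ meet only if
\begin{equation}\label{eq:meet}
|q-\theta(t)p|\le\zeta/2\le|q|/2 .
\end{equation}
This forces $\theta(t)|p|\ge|q|/2$. As $\theta'\sim\theta/R$ on $[R,2R]$, the set of such $t$ has measure $O(R\zeta/|q|)$. The pair therefore contributes $O(R\zeta^2/|q|)$ to \eqref{eq:energy}.

At most $2^kl$ ordered pairs have their first differing digit at position $k$ and satisfy $|q|=l\zeta$. Hence the pairs with first difference at $k$ and $|q|\le X2^{-k}$ contribute at most a constant times
\[
\sum_{1\le l\le X2^{N-k}}2^kl\cdot\frac{R\zeta}l\le RX .
\]
We may always take $X=2$. Choose $C_1$ so that $\theta(t)/\theta(k)\le1/4$ whenever $t\le2R$ and $k>C_1R$. The positions $k\le C_1R$ contribute $O(R^2)$. For $k>C_1R$, condition \eqref{eq:meet} implies
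\[
|q|\le4\theta(t)\Big|\frac q{\theta(k)}-p\Big|
\lesssim R^{a-1}\sum_{l>k}2^{-l}\Big(\frac1{\theta(k)}-\frac1{\theta(l)}\Big)\lesssim R^{a-1}k^{-a}2^{-k}.
\]
So for these positions we may take $X\lesssim R^{a-1}k^{-a}$, and together they contribute $O(R)$. This proves \eqref{eq:energy}.

The integral of $\rho_t(v)$ over $R\le t<2R$, $v\in\R$, equals $R/2$. By \eqref{eq:spt}, for small $c_0$ at least half of it comes from $G_R=G\cap\{R\le t<2R\}$. Cauchy--Schwarz and \eqref{eq:energy} give $R/4\lesssim|G_R|^{1/2}R$, that is, $|G_R|\gtrsim1$. Now sum over dyadic $R\le N/4$.
\end{proof}

\subsection{The example}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Given a large $\lambda$, define a small $\epsilon>0$ by
\[
c_0\lambda\epsilon^2\log^m\frac1{2\epsilon}=2,
\]
and let $N=\lfloor\frac12\log_2(1/\epsilon)\rfloor$. Then $\zeta\ge\epsilon^{1/2}$, so $N^a\epsilon=o(\zeta)$. Let $E$ be the union of the disjoint rectangles
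\[
E_\omega=[\epsilon p_\omega,\epsilon p_\omega+\epsilon^2]\times[\epsilon q_\omega,\epsilon(q_\omega+\zeta)).
\]
Thus $E\subset[0,2\epsilon]^2$ and $|E|=\epsilon^3$.

Take $(t,v)\in G$ and $x=(t,t^a+\epsilon v)$. Since $|v|\lesssim N^{a-1}$, the set $x-E$ lies in the open first quadrant. So only the positive branch of $\gamma$ contributes at $x$. Along that branch, for $0\le y_1\le2\epsilon$,
\[
x-\gamma(t-y_1)=\big(y_1,\ \epsilon v+\theta(t)y_1+O(N^a\epsilon^2)\big).
\]
If $v\in I_\omega(t)$, this point belongs to $E_\omega$ for every $y_1\in[\epsilon p_\omega,\epsilon p_\omega+\epsilon^2]$. The curve therefore stays in $E$ for a set of parameters of measure at least $\epsilon^2\rho_t(v)$, and all these parameters lie in $(0,t]$.

For $y\in E$ we have $b(x)-b(y)\ge\log\frac1{2\epsilon}$. Consequently, for almost every such $x$,
\[
(\ad_b^mH_\gamma)(\lambda1_E)(x)\ge\lambda\,\frac{\epsilon^2\rho_t(v)}t\,\log^m\frac1{2\epsilon}\ge2 .
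\]
These points $x$ form a set of measure
\[
\epsilon|G|\gtrsim\epsilon\log N=\epsilon^{-2}(\log N)|E|\sim\Phi_m(\lambda)|E| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:p}]
For $p$ close to $1$,
\[
K_p:=\sup_{t\ge1}\frac{\Phi_m(t)}{t^p}\sim\frac1{(p-1)^m}\log\frac1{p-1},
\]
and this size is attained at $t=e^{1/(p-1)}$. Note that $K_p^{1/p}\sim K_p$.

Split $f$ at height $1$. Lemma \ref{lem:L2} for the small part and Theorem \ref{thm:upper} for the large part give
\[
|\{|(\ad_b^mH_\gamma)f|>2\}|\lesssim K_p\|f\|_p^p .
\]
This is the upper bound. The lower bound is Theorem \ref{thm:sharp} with $\lambda=e^{1/(p-1)}$.
\end{proof}

\section{Necessity}

Assume \eqref{eq:weak} with $A=1$. This hypothesis is preserved when $b$ is composed with a translation or a dilation $\delta_r$.

We shall test only on real functions. Since $H_\gamma$ has a real kernel, for $m=1$ we may treat the real and imaginary parts of $b$ separately. So we assume that $b$ is real when $m=1$.

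\begin{lem}\label{lem:step}
Let $X,Y$ be balls of radius $1/10$ with $X-Y\subset[\frac12,3]\times(0,\infty)$. For every $\epsilon>0$ there is $M$, independent of $b$, such that
\[
|\{(x,t)\in X\times(0,\infty):x-\gamma(t)\in Y,\ |b(x)-b(x-\gamma(t))|>M\}|\le\epsilon .
\]
\end{lem}

\begin{proof}
Tile $\R$ (if $m=1$) or $\mathbb C$ (if $m\ge2$) by intervals or squares $q$ of large side $h$. Put $Y_q=Y\cap b^{-1}(q)$ and $f_\omega=\sum_q\omega_q1_{Y_q}$, with independent random signs $\omega_q$. For $x\in X$ let
\[
J_q(x)=\{t>0:x-\gamma(t)\in Y_q\}\subset[\tfrac12,3].
\]
For almost every $x\in X$ we have the absolutely convergent expansion
\[
(\ad_b^mH_\gamma)f_\omega(x)=\sum_q\omega_qc_q(x),\qquad
c_q(x)=\int_{J_q(x)}\big(b(x)-b(x-\gamma(t))\big)^m\frac{\ud t}t .
\]
Let $\sigma=(\sum_q|c_q|^2)^{1/2}$. By the Khintchine and Paley--Zygmund inequalities, $|\sum_q\omega_qc_q(x)|\ge\sigma(x)/2$ with probability bounded below. Averaging \eqref{eq:weak} over $\omega$ gives
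\begin{equation}\label{eq:sigma}
|\{x\in X:\sigma(x)>2\lambda\}|\lesssim\Phi_m(1/\lambda).
\end{equation}

Call $q$ \emph{far} if $d_q=\operatorname{dist}(b(x),q)\ge10mh$. For such $q$, the argument of the integrand in $c_q(x)$ varies by less than $1$. Hence $|c_q(x)|\gtrsim d_q^m|J_q(x)|$.

The sum of $d_q^{-2m}$ over far $q$ is $O(h^{-2m})$, because $2m$ exceeds the dimension of the tiling. By Cauchy--Schwarz,
\[
\ell(x):=\sum_{q\text{ far}}|J_q(x)|\lesssim h^{-m}\sigma(x).
\]
Also $\ell\le3$. Using \eqref{eq:sigma} with $\lambda=h^{m/2}$, we get
\[
\int_X\ell\lesssim h^{-m/2}+\Phi_m(h^{-m/2}).
\]
So $\int_X\ell\le\epsilon$ for large $h$. The lemma follows with $M=(10m+2)h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
The vectors $\gamma'(1)$ and $\gamma'(2)$ are linearly independent. Hence $(t,t')\mapsto\gamma(t)+\gamma(t')$ is a bi-Lipschitz map from a small neighbourhood $U$ of $(1,2)$ onto a neighbourhood of $z_0=\gamma(1)+\gamma(2)$.

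Fix a small cube $Q_0$ centred at the origin, and let $P_0=Q_0+z_0$. Each pair $(y,z)\in Q_0\times P_0$ is joined by a unique chain
\[
y,\qquad x=y+\gamma(t),\qquad z=x+\gamma(t'),\qquad(t,t')\in U .
\]
If $U$ and $Q_0$ are small enough, these three points lie in the balls of radius $1/10$ about $0$, $\gamma(1)$ and $z_0$. Moreover,
\[
\ud y\ud z\sim\ud x\ud t\ud t'=\ud z\ud t\ud t'.
\]
Applying Lemma \ref{lem:step} to both links gives
\[
|\{(y,z)\in Q_0\times P_0:|b(y)-b(z)|>2M\}|\lesssim\epsilon .
\]
By Fubini's theorem, some $z$ satisfies $|\{y\in Q_0:|b(y)-b(z)|>2M\}|\lesssim\epsilon|Q_0|$.

By invariance, the same conclusion holds for every cube, and hence for every member of $\D$. Thus, for any $\epsilon'>0$, there is $M$ such that each $Q\in\D$ has a constant $c_Q$ with
\[
|W_Q|\le\epsilon'|Q|,\qquad W_Q=\{y\in Q:|b(y)-c_Q|>2M\}.
\]

We finish with the argument of John and Str\"omberg; see \cite{Str}. Select the maximal $Q'\in\D$, $Q'\subset Q$, with $|W_Q\cap Q'|>2\epsilon'|Q'|$. Their total measure is at most $|Q|/2$, and $|b-c_Q|\le2M$ almost everywhere on the rest of $Q$.

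By maximality, $|W_Q\cap Q'|\lesssim\epsilon'|Q'|$. If $\epsilon'$ is small, $W_Q$ and $W_{Q'}$ cannot cover $Q'$, and therefore $|c_Q-c_{Q'}|\le4M$. Iteration gives
\[
|\{y\in Q:|b(y)-c_Q|>4kM\}|\le2^{-k}|Q|,\qquad k\ge1 .
\]
Hence $\fint_Q|b-c_Q|\lesssim M$. Every cube is the image of $[0,1)^2\in\D$ under a translation and a dilation, so $\|b\|_{\BMO^\gamma}\lesssim1$.
\end{proof}

\end{document}
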